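\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{An Elementary Approach to Convex Hulls of Sets Defined by Three Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blekherman and Dunbar used spectral sequences to show that, under a condition on the spectral curve, six aggregations describe the convex hull of a set $S\subset\bbR^n$ cut out by three quadratic inequalities. We give a short proof for $n\ge3$ which uses only separation of convex sets and winding numbers of plane loops, and which lowers six to four. The assertions made for $n=2$ are false, and we give counterexamples. The same method proves their criterion for three real quadrics to have no common point, with a correction that is needed for even $n\geq 4$.
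\end{abstract}
\maketitle

\section{Introduction}

Let $Q_1,Q_2,Q_3$ be linearly independent real symmetric matrices of size $n+1$. Put $f_i(x)=(x,1)^\top Q_i(x,1)$ and
\[S=\{x\in\bbR^n \mid f_1(x),f_2(x),f_3(x)\le0\}.\]
For $\lambda\in\bbR^3$ write $Q_\lambda=\sum\lambda_iQ_i$ and $f_\lambda=\sum\lambda_if_i$. A vector $\lambda\in\bbR^3_+$ is an \emph{aggregation}. It is \emph{good} if $Q_\lambda$ has at most one negative eigenvalue and $f_\lambda\le0$ on $\conv(S)$. The problem is to decide when good aggregations cut out the convex hull, and how many are needed.

For two strict inequalities, Y\i ld\i ran \cite{Yil} showed that two aggregations suffice. Dey, Mu\~noz and Serrano \cite{DMS} treated three strict inequalities when some $Q_\theta$ is positive definite, a condition called \emph{PDLC}. Blekherman, Dey and Sun \cite{BDS} bounded the number of aggregations in that case by six. Blekherman and Dunbar \cite{BD} went beyond PDLC by studying the \emph{spectral curve}, the real plane curve defined by $g(\lambda)=\det Q_\lambda$. Their proofs rest on two spectral sequences of Agrachev and Lerario \cite{AL} and on a formula for a differential in one of them. We show that none of this machinery is needed. All statements about \cite{BD} refer to its arXiv version of May 2024.

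Let $F(x)=(x^\top Q_ix)_{i=1}^3$ for $x\in\bbR^{n+1}$. We call $F$ \emph{zero-free} if $F(x)\ne0$ for $x\neq0$, that is, if the three quadrics have no common real projective point. The first theorem detects this on the spectral curve.

\begin{theorem}\label{thm:empty}
Let the spectral curve be smooth. For $n\ne2$, the map $F$ is zero-free if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $g$ is hyperbolic, and $Q_\mu$ has $n$ positive eigenvalues for some $\mu$ outside the hyperbolicity cones of $g$;
\item[(ii)] $n=3$ and the spectral curve is empty.
\end{enumerate}
For odd $n$, the restriction on the position of $\mu$ can be dropped. For $n=2$, the map $F$ is always zero-free.
\end{theorem}

This is \cite[Theorem 1.1]{BD}, except that no restriction on $\mu$ appears there. Example \ref{ex:even} shows that the restriction is necessary for every even $n\ge4$. Hyperbolicity for $n\ge4$ is originally due to Agrachev \cite{Agr}, and the case $n=3$ to Plaumann, Sturmfels and Vinzant \cite[Theorem 7.8]{PSV}. We do not use either result.

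We take hyperbolicity cones to be closed. Call such a cone $\cP$ \emph{distinguished} if either $Q_\lambda$ is positive definite on $\inter\cP$, or $Q_\lambda$ has exactly two negative eigenvalues on $\inter\cP$ and exactly one on $\partial\cP\setminus\{0\}$. We say that $S$ has \emph{no points at infinity} if $F(x,0)\in-\bbR^3_+$ only for $x=0$. In that case $S$ and $\conv(S)$ are compact. The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $n\ge3$. Suppose that $S$ is nonempty and has no points at infinity, that $F$ is zero-free, and that the spectral curve is smooth and nonempty. Then $g$ is hyperbolic and has a distinguished cone $\cP$. If $\cP\cap\bbR^3_+=\{0\}$, there are $k\le4$ good aggregations $\lambda^{(1)},\dots,\lambda^{(k)}$ with
\[\conv(S)=\{x\in\bbR^n\mid f_{\lambda^{(i)}}(x)\le0 \text{ for } i=1,\dots,k\}.\]
\end{theorem}

This is \cite[Theorem 1.2(i)]{BD}, with four in place of six and without the assumption $\inter S\neq\emptyset$. The cone $\cP$ is the one considered there. (For $n=3$, both $\cP$ and $-\cP$ may have two negative eigenvalues in their interior. Our boundary condition selects the cone used in the proofs of \cite{BD}; see the proof of Proposition 5.5 there.) Part (ii) of that theorem makes two assertions about $n=2$. We do not prove them, because both are false: see Examples \ref{ex:pdlc} and \ref{ex:nonhyp}.

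The plan of certifying a separating hyperplane by an aggregation that is positive definite on it comes from \cite{Yil,DMS,BDS,BD}. The idea of sliding an aggregation in a definite direction until it reaches a facet of $\bbR^3_+$ comes from \cite{BDS}. What we add is that the hypothesis on $\cP$ is needed for only one purpose: it makes $F$ \emph{omit a nonnegative ray}. On a separating hyperplane $F$ then omits a whole line, and a classical convexity lemma applies. Hyperbolicity is obtained from a single winding number.

Section \ref{sec:prelim} contains notation and two classical lemmas. Section \ref{sec:results} states the three steps of the argument and gives the counterexamples, and Section \ref{sec:concl} concludes. The proofs are in Sections \ref{sec:winding} and \ref{sec:hull}.

\section{Notation and Preliminaries}\label{sec:prelim}

Put $N=n+1$ and $B(x,u)=(x^\top Q_iu)_{i=1}^3$, and let $q_\lambda(x)=x^\top Q_\lambda x=\lambda\cdot F(x)$. The eigenvalues of $Q_\lambda$ are $\rho_1(\lambda)\le\dots\le\rho_N(\lambda)$. The spectral curve is \emph{smooth} if $\nabla g\ne0$ at every nonzero real zero of $g$. Our proofs need only this, while our counterexamples are smooth over $\bbC$ as well.

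\subsection{Spectral Curves}

The form $g$ is \emph{hyperbolic} with respect to $e$ if $g(e)\ne0$ and $g(a+te)$ has only real roots for every $a\in\bbR^3$. The closure of the component of $e$ in $\{g\ne0\}$ is then a convex cone \cite{Gar}, called a \emph{hyperbolicity cone}. Under PDLC, $g$ is hyperbolic and $\{\lambda\mid Q_\lambda\succeq0\}$ is a distinguished cone.

A smooth hyperbolic curve of degree $N\geq2$ consists of $\lfloor N/2\rfloor$ nested ovals, together with a pseudo-line if $N$ is odd \cite[\S5]{HV}. It therefore cuts $\bbS^2$ into consecutive regions $R_0,\dots,R_N$ with $R_{N-j}=-R_j$. There are exactly two hyperbolicity cones, the closed cones over $R_0$ and $R_N$. We need this description only for the ``if'' part of Theorem \ref{thm:empty} and for the comparison with \cite{BD}, including the examples.

\begin{lemma}\label{lem:smooth}
Let the spectral curve be smooth. If $Q_\lambda x=0$ with $\lambda\neq0$ and $x\ne0$, then $\ker Q_\lambda=\bbR x$ and $F(x)\ne0$.
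\end{lemma}

\begin{proof}
The adjugate of $Q_\lambda$ is $cxx^\top$, where $c=0$ if the kernel is larger than $\bbR x$. By Jacobi's formula, $cF(x)=\nabla g(\lambda)\neq0$.
\end{proof}

\subsection{Images of Quadratic Maps}

The next lemma is a form of the theorems of Calabi \cite{Cal} and Polyak \cite{Pol}. Its proof is the connectedness argument familiar from the Toeplitz--Hausdorff theorem. See \cite{TH} for recent related work on three forms.

\begin{lemma}\label{lem:image}
Let $F$ be zero-free on a subspace $V$ of dimension at least three. Then one of the following holds:
\begin{enumerate}
\item[(a)] $F(V)$ is convex and some $Q_\theta$ is positive definite on $V$;
\item[(b)] $F(V)$ contains two opposite nonzero vectors, and it contains a nonzero point of every line through the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Every quadric in the projective space of $V$ is connected or empty. Indeed, if the form has a kernel, each point of the quadric is joined to the kernel by a line in the quadric. Otherwise a nonempty quadric is $(\bbS^{r-1}\times\bbS^{s-1})/\pm1$ with $r+s\ge3$.

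Let $I\subseteq\bbS^2$ be the compact set of directions of the vectors $F(x)$, $x\in V\setminus\{0\}$. Its intersection with a great circle $c^\perp$ is a continuous image of the quadric $\{q_c=0\}$, so it is connected or empty. Suppose that $I$ contains a pair $\pm z$. For any $y\in\bbS^2$, a great circle through $\pm z$ and $\pm y$ shows that $I$ contains $y$ or $-y$. This is (b). Otherwise $I$ contains the shorter arc between any two of its points. Then $F(V)\setminus\{0\}$ is convex, and separating $\conv(I)$ from the origin gives $\theta$.
\end{proof}

\section{Main Results}\label{sec:results}

\subsection{Quadrics with No Common Point}

The first step produces a distinguished cone.

\begin{theorem}\label{thm:cone}
Let $n\ge3$, let $F$ be zero-free, and let the spectral curve be smooth. Then either $g$ is hyperbolic and has a distinguished cone, or $n=3$ and the spectral curve is empty.
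\end{theorem}

The second step shows that such a cone restricts the image of $F$.

\begin{lemma}\label{lem:omit}
Let $n\geq3$, let the spectral curve be smooth, and let $\cP$ be a distinguished cone whose interior has two negative eigenvalues. Then $\cP$ contains no line. If $x\neq0$ and $q_\lambda(x)\le0$ for all $\lambda\in\cP$, then $Q_px=0$ for some nonzero $p\in\cP$. In particular, $F$ is zero-free.
\end{lemma}

Hyperbolicity and a form with $n$ positive eigenvalues do not by themselves give a distinguished cone.

\begin{example}\label{ex:even}
Let $n=2m\ge4$ and
\[Q_\lambda=M_1\oplus\dots\oplus M_m\oplus(-\lambda_1),\qquad M_r=\begin{bmatrix}r\lambda_1+\lambda_2&\lambda_3\\ \lambda_3&r\lambda_1-\lambda_2\end{bmatrix}.\]
Then $g=-\lambda_1\prod_r(r^2\lambda_1^2-\lambda_2^2-\lambda_3^2)$. Every line through $e=(1,0,0)$ meets the curve in $n+1$ distinct real points, so the curve is smooth and hyperbolic. The matrix $Q_e$ has $n$ positive eigenvalues. Yet $F(x)=0$ for $x=(1,0,0,1,0,\dots,0,\sqrt3)$.

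By Lemma \ref{lem:smooth}, the vectors $Q_ix$ are independent, so $x$ is a regular zero. All these properties therefore survive small perturbations of the $Q_i$, and a generic perturbation makes the curve smooth over $\bbC$. This contradicts the ``if'' part of \cite[Theorem 1.1]{BD}.
\end{example}

\subsection{Convex Hulls from an Omitted Ray}

The third step does not involve the spectral curve.

\begin{theorem}\label{thm:ray}
Let $n\ge3$, and let $S$ be nonempty with no points at infinity. Suppose that there is a nonzero $y\in\bbR^3_+$ such that $F(x)\notin\{ty\mid t\ge0\}$ for all $x\ne0$. Then $\conv(S)$ is cut out by at most four good aggregations.
\end{theorem}

\begin{corollary}\label{cor:pdlc}
If $n\ge3$, PDLC holds, and $S$ is nonempty with no points at infinity, then $\conv(S)$ is cut out by at most four good aggregations.
\end{corollary}

\begin{proof}
Take $Q_\theta\succ0$, $x_0\in S$ and $y=-F(x_0,1)\in\bbR^3_+$. Then $\theta\cdot y<0$, while $\theta\cdot F(x)>0$ for $x\ne0$. So Theorem \ref{thm:ray} applies.
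\end{proof}

For $n\ge3$, this is \cite[Theorem 1.4]{BD} without the hypothesis that $S$ is the closure of its interior.

\subsection{Failure in the Plane}

Identify $\bbR^2$ with $\bbC$ and let $\zeta=e^{2\pi i/3}$. For real $a,b$ consider
\[f_j(z)=\re\big(\zeta^j(z^2-a\bar z)\big)-\tfrac14(|z|^2+b),\qquad j=1,2,3.\]
Since $\max_j\re(\zeta^jz^2)\ge|z|^2/2$, the set $S$ has no points at infinity. In the coordinates $c=\sum\lambda_j\zeta^j$ and $t=\frac14\sum\lambda_j$,
\[g=-bt^3+\big(b+\tfrac{a^2}{4}\big)t|c|^2+\tfrac{a^2}{4}\re(c^3).\]
This is a cubic in Hesse form in $c,\bar c,t$. It is smooth over $\bbC$ when $ab\ne0$ and $(b+a^2/4)^3\ne27a^4b/64$. Its real locus is then nonempty, and $F$ is zero-free by Theorem \ref{thm:empty}.

\begin{example}\label{ex:pdlc}
Take $b=1$ and a small $a>0$, so that the cubic is smooth. The matrix $Q_1+Q_2+Q_3$ is negative definite, so PDLC holds and $g$ is hyperbolic. Since all $f_j(0)<0$, the set $S$ has interior and no nonzero aggregation is positive semidefinite.

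For $a=0$ the eigenvalues of $Q_\lambda$ are $|c|-t$, $-|c|-t$ and $-t$. So every nonzero aggregation has at least two negative eigenvalues, and by compactness this persists for small $a$. There is no nonzero good aggregation, although $\conv(S)$ is compact. This contradicts the first assertion of \cite[Theorem 1.2(ii)]{BD}. For $a=0$ we have $sS\subseteq\inter S$ for $0\le s<1$, so \cite[Theorem 1.4]{BD} also fails for $n=2$.
\end{example}

\begin{example}\label{ex:nonhyp}
Take $a=1$ and $b=-1/2$. The cubic is smooth, and for real $c$ it equals $\frac14(c+t)(c^2-2ct+2t^2)$, which has nonreal roots. So $g$ is not hyperbolic with respect to a point with $c=0$. It is then not hyperbolic at all: the symmetry $c\mapsto\zeta c$ would preserve each of the two hyperbolicity cones, and averaging would give an interior point with $c=0$.

All $f_j$ equal $-1/8$ at $1,\zeta,\zeta^2$, so $S$ has interior and $0\in\conv(S)$. But all $f_j(0)=1/8$, so no nonzero aggregation is valid on $\conv(S)$. This contradicts the second assertion of \cite[Theorem 1.2(ii)]{BD}.
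\end{example}

\section{Conclusions}\label{sec:concl}

For $n\geq3$, the convex hull theorem of \cite{BD} comes down to one omitted ray, and the spectral curve serves to find that ray. The bound $n\ge3$ enters because Lemma \ref{lem:image} is applied to hyperplanes of $\bbR^{n+1}$, and the examples show that it cannot be removed. We have not considered \cite[Theorem 1.3]{BD}, which concerns aggregations that need not be good.

\section{Winding Number Computations}\label{sec:winding}

In this section we prove Theorem \ref{thm:cone}, Lemma \ref{lem:omit} and Theorem \ref{thm:empty}. Until the end of the proof of Theorem \ref{thm:cone}, we assume that $N\ge4$, that $F$ is zero-free, and that the spectral curve is smooth. By Lemma \ref{lem:smooth}, at most one $\rho_j$ vanishes at any $\lambda\ne0$.

For $\lambda\ne0$, the map $F$ sends the cone $C_\lambda=\{x\ne0\mid q_\lambda(x)=0\}$ into the punctured plane $\lambda^\perp\setminus\{0\}$, which we orient by $\lambda$. If $\sigma$ is a path in $C_\lambda$ whose endpoints are equal or opposite, then $F\circ\sigma$ is a loop. Let $w(\sigma)$ be its winding number. This is unchanged by continuous deformations of $\lambda$ and $\sigma$.

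Let $D=\{\lambda\ne0\mid\rho_2(\lambda)\le0\le\rho_3(\lambda)\}$. On $D$ we have $\rho_2<\rho_3$ and $\rho_4>0$. So the plane $E_\lambda$ spanned by the first two eigenvectors varies continuously, and there is $u\perp E_\lambda$ with $q_\lambda(u)=1$. As $v$ goes once around the unit circle of $E_\lambda$, the point
\[\gamma=v+\sqrt{-q_\lambda(v)}\;u\]
traces a loop in $C_\lambda$. Put $\omega(\lambda)=|w(\gamma)|$.

If $\rho_3(\lambda)>0$, the possible $u$ form a connected ellipsoid, so the choice of $u$ does not matter. If $\rho_3(\lambda)=0$, then for any $u$ the loop contracts in $C_\lambda$ along straight lines to a kernel vector. Since $u$ can locally be chosen continuously, we obtain:
\begin{equation}\label{eq:omega}
\omega\text{ is locally constant on }D,\text{ and }\omega=0\text{ wherever }\rho_3=0.
\end{equation}

\begin{lemma}\label{lem:start}
If PDLC fails, then $\omega(e)\ne0$ for some $e\in D$.
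\end{lemma}

\begin{proof}
Lemma \ref{lem:image} gives $x,x'$ with $F(x')=-F(x)\ne0$. On the plane $W$ that they span,
\[F(x\cos t+x'\sin t)=F(x)\cos2t+B(x,x')\sin2t.\]
This never vanishes, so $F(x)$ and $B(x,x')$ are independent. Let $e\neq0$ be orthogonal to both. Then $W\setminus\{0\}\subseteq C_e$, and every half-turn in $W$ has $w=\pm1$.

Split $\bbR^N=V_+\oplus V_-\oplus V_0$ by the signs of the eigenvalues of $Q_e$, and let $\Sigma_\pm$ be the ellipsoid $\{q_e=\pm1\}$ in $V_\pm$. We are free to replace $e$ by $-e$, which exchanges $V_+$ and $V_-$.

\emph{Case 1: $W\cap V_0=0$.} Since $q_e$ vanishes on $W$, both projections $W\to V_\pm$ are injective. Shrinking the $V_0$-component and rescaling, we deform a full turn in $W$ to a loop $u(t)+v(t)$, where $u$ and $v$ go once around plane sections of $\Sigma_+$ and $\Sigma_-$. In $\Sigma_+\times\Sigma_-$, this loop is homotopic to $u(t)+v(0)$ followed by $u(0)+v(t)$. One of these has $w\ne0$, and we may assume it is the second. Then $v$ is not contractible in $\Sigma_-$, so $\dim V_-=2$ and $e\in D$. Up to scaling, $u(0)+v(t)$ is the loop $\gamma$, so $\omega(e)\neq0$.

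\emph{Case 2: $W$ contains a kernel vector $k\neq0$.} Then $W$ is spanned by $k$ and some $u_0+v_0$ with $(u_0,v_0)\in\Sigma_+\times\Sigma_-$. For $(u,v)\in\Sigma_+\times\Sigma_-$, let $m(u,v)$ be the value of $w$ on the half-turn $k\cos t+(u+v)\sin t$, $0\le t\le\pi$. The function $m$ is locally constant and $m(u_0,v_0)=\pm1$. Also $m(-u,-v)=-m(u,v)$, because $F$ is even. So $\Sigma_+\times\Sigma_-$ is disconnected, and we may assume $\dim V_-=1$. Then $e\in D$, and $\Sigma_+$ is connected since $\dim V_+=N-2\ge2$. Up to scaling, $\gamma$ is the half-turn through $u_0+v_0$ followed by the reverse of the half-turn through $u_0-v_0$. Hence
\[\omega(e)=|m(u_0,v_0)-m(u_0,-v_0)|=|m(u_0,v_0)-m(-u_0,-v_0)|=2.\qedhere\]
\end{proof}

Hyperbolicity now follows by counting roots.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We may assume that PDLC fails and take $e$ from Lemma \ref{lem:start}. By \eqref{eq:omega}, $\rho_3(e)>0$. If $\rho_2(e)=0$, then $g$, and hence $\rho_2$, takes both signs near $e$. So after moving $e$ slightly within $D$, we have $\rho_2(e)<0<\rho_3(e)$.

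Let $U$ be the component of $e$ in $\{g\ne0\}$ and $\cP$ its closure. The set $\cP\setminus\{0\}$ is connected and lies in $D$, so $\rho_3>0$ on it by \eqref{eq:omega}. Consequently
\begin{equation}\label{eq:bdry}
\rho_2(p)=0\quad\text{and}\quad\rho_2(-p)=-\rho_{N-1}(p)<0\qquad\text{for all nonzero }p\in\partial U.
\end{equation}
If $U=-U$, then \eqref{eq:bdry} shows that $U$ has no nonzero boundary point, so the spectral curve is empty. Also $Q_e$ and $-Q_e$ both have two negative eigenvalues, so $N=4$.

Suppose now that $U\ne-U$, and let $a\notin\bbR e$. The line $a+te$ lies in $U$ for $t\gg0$ and in $-U$ for $t\ll0$. It therefore meets $\partial U$, and likewise $-\partial U$. Each real root of $g(a+te)$ is a zero of exactly one $\rho_j$, and this $\rho_j$ changes sign there exactly when the root has odd multiplicity. We count roots with multiplicity.
\begin{itemize}
\item For $3\le j\le N-2$, the eigenvalue $\rho_j$ has opposite signs at the two ends of the line. This gives $N-4$ roots.
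\item The eigenvalue $\rho_2$ is negative at both ends and vanishes on $\partial U$. This gives two more roots.
\item The eigenvalue $\rho_{N-1}$ is positive at both ends and vanishes on $-\partial U$. This gives two more roots.
\end{itemize}
So all $N$ roots are real, and $g$ is hyperbolic with respect to $e$. Its cone $\cP$ is distinguished by \eqref{eq:bdry}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:omit}]
A line in $\cP$ would lie in $\partial\cP$. Some $Q_p$ and $-Q_p$ with $p\neq0$ would then each have one negative eigenvalue, which is impossible since their rank is at least $N-1\ge3$.

Fix $e\in\inter\cP$. As $q_e$ is negative definite on a plane, there is $u$ with $q_e(u)<0$ and $e\cdot B(x,u)=0$. Choose a plane $L\subseteq B(x,u)^\perp$ through $0$ and $e$. Since $\cP$ contains no line, $e=p+p'$ for some nonzero $p,p'\in L\cap\partial\cP$. We may assume $q_p(u)<0$.

Now $Q_p$ has only one negative eigenvalue, so it is positive semidefinite on the $Q_p$-orthogonal complement of $u$. This complement contains $x$, and $q_p(x)\le0$. Hence $x$ is $Q_p$-orthogonal to the complement as well as to $u$, so $Q_px=0$. By Lemma \ref{lem:smooth} we then have $F(x)\neq0$, which proves the last claim.
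\end{proof}

Theorem \ref{thm:main} needs nothing further from this section. We finish with the emptiness criterion.

\begin{proof}[Proof of Theorem \ref{thm:empty}]
For $n=1$ the $Q_i$ span all binary forms. So $F$ is zero-free, and (i) holds with any indefinite $Q_\mu$. For $n=2$ we argue as in \cite[Lemma 5.7]{BD}. If $F(x)=0$ with $x\ne0$, the three vectors $Q_ix$ lie in the plane $x^\perp$. So $Q_\lambda x=0$ for some $\lambda\neq0$, contrary to Lemma \ref{lem:smooth}. From now on let $n\ge3$.

Suppose that $F$ is zero-free and (ii) fails. Theorem \ref{thm:cone} gives a distinguished cone. Just across its boundary, $Q_\mu$ has $n$ positive eigenvalues, so (i) holds.

Suppose that (i) holds, and let $\nu_j$ be the number of negative eigenvalues on $R_j$. Then $\nu_{j+1}=\nu_j\pm1$ and $\nu_{N-j}=N-\nu_j$. Moving $\mu$ off the curve, we get $\nu_j\le1$ for some $0<j<N$. So
\[N-2\le N-2\nu_j=\nu_{N-j}-\nu_j\le|N-2j|\le N-2.\]
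Reversing the numbering if necessary, $j=1$ and $\nu_1=1$. Then $\nu_0\in\{0,2\}$ and the cone over $R_0$ is distinguished. So $F$ is zero-free, by PDLC or by Lemma \ref{lem:omit}. If $n$ is odd, then $\nu_{N/2}=N/2$, so $\nu_0$ and $\nu_N$ are even. In that case a form with $n$ positive eigenvalues in a hyperbolicity cone forces PDLC, so the restriction on $\mu$ is not needed.

Finally, suppose that (ii) holds, so that every $Q_\lambda$ with $\lambda\neq0$ has signature $(2,2)$. Suppose that $F(x)=0$ with $x\ne0$. Then $\lambda\mapsto Q_\lambda x$ is an isomorphism $\bbR^3\to x^\perp$, and so its transpose $z\mapsto B(x,z)$ is an isomorphism $x^\perp\to\bbR^3$. The latter identifies the plane $x^\perp\cap(Q_\lambda x)^\perp$ with $\lambda^\perp$. On this plane $q_\lambda$ has signature $(1,1)$. Its positive eigenline gives a continuous tangent line field on $\bbS^2$, contradicting the hairy ball theorem.
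\end{proof}

\section{Obtaining the Convex Hull from Four Aggregations}\label{sec:hull}

In this section we prove Theorem \ref{thm:ray} and deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:ray}]
Let $\cA$ be the set of pairs $a=(\alpha,\beta)\in\bbR^n\times\bbR$ with $\alpha\cdot x<\beta$ on $S$. It is open and convex. For $a\in\cA$ put
\[H_a=\{(x,s)\in\bbR^{n+1}\mid\alpha\cdot x=\beta s\},\qquad K_a=\{\lambda\in\bbR^3\mid Q_\lambda\text{ is positive definite on }H_a\}.\]
Each $K_a$ is an open convex cone which does not contain $0$.

\emph{Step 1: $K_a$ meets both $\inter\bbR^3_+$ and $y^\perp$.} The set $F(H_a\setminus\{0\})$ misses $-\bbR^3_+$. For $s\ne0$ this follows from the definition of $\cA$, and for $s=0$ from the absence of points at infinity. By the hypothesis on $y$, it therefore misses the whole line $\bbR y$. As $\dim H_a=n\ge3$, case (a) of Lemma \ref{lem:image} holds on $H_a$. So the convex hull of the image of the unit sphere of $H_a$ is a compact subset of $F(H_a\setminus\{0\})$. Separating it strictly from $-\bbR^3_+$ and from $\bbR y$ gives points of $K_a$ in $\bbR^3_+$ and in $y^\perp$. Since $K_a$ is open, it also meets $\inter\bbR^3_+$.

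\emph{Step 2: every $\mu\in K_a\cap\bbR^3_+$ is good.} Let $\ell(x,s)=\beta s-\alpha\cdot x$. Completing the square gives linear coordinates $(h,\ell)$ in which $q_\mu=|h|^2+\kappa\ell^2$. So $Q_\mu$ has at most one negative eigenvalue. The set $\{q_\mu\le0,\ \ell>0\}$ contains $S\times\{1\}$, so $\kappa\le0$ and this set is convex. Hence it contains $\conv(S)\times\{1\}$.

\emph{Step 3: four aggregations suffice.} Let
\[Z=\{(a,\lambda,\theta)\mid a\in\cA,\ \lambda\in K_a\cap\inter\bbR^3_+,\ \theta\in K_a\cap y^\perp\}.\]
This set is open in $\cA\times\bbR^3\times y^\perp$, and its fibers over the connected set $\cA$ are nonempty and convex. So $Z$ is connected. Define a continuous map on $Z$ by
\[\mu=\theta+\tau\lambda,\qquad\tau=\max_i(-\theta_i/\lambda_i).\]
Since $\theta\cdot y=0$, some $\theta_i\le0$. Thus $\tau\ge0$ and $\mu\in K_a\cap\partial\bbR^3_+$. Scale each $\mu$ to have coordinate sum one, and let $\Gamma$ be the closure of the resulting set. Being good is a closed condition, so $\Gamma$ consists of good aggregations by Step 2.

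The set $\Gamma$ is a compact connected subset of the boundary of a triangle. If it contains all three vertices, its convex hull is the triangle. Otherwise it is a point or an arc, and its convex hull is spanned by its endpoints and at most two vertices. Either way, $\Gamma\subseteq\conv\{\lambda^{(1)},\dots,\lambda^{(k)}\}$ with $k\le4$ and all $\lambda^{(i)}\in\Gamma$.

If $x_0\notin\conv(S)$, strict separation gives $a\in\cA$ with $(x_0,1)\in H_a$. Some $\mu\in\Gamma$ lies in $K_a$, so $f_\mu(x_0)>0$. Hence $f_{\lambda^{(i)}}(x_0)>0$ for some $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:cone} gives hyperbolicity and a distinguished cone $\cP$. If its interior is positive definite, Corollary \ref{cor:pdlc} applies. Otherwise Lemma \ref{lem:omit} shows that $\cP$ contains no line. Since $\cP\cap\bbR^3_+=\{0\}$, separation gives $y\in\bbR^3_+$ with $y\cdot\lambda<0$ on $\cP\setminus\{0\}$.

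Suppose that $F(x)=ty$ with $x\ne0$ and $t\ge0$. Then $t>0$, since $F$ is zero-free. So $q_\lambda(x)<0$ for all nonzero $\lambda\in\cP$, which contradicts Lemma \ref{lem:omit}. Thus $F$ omits the ray through $y$, and Theorem \ref{thm:ray} applies.
\end{proof}

\end{document}
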